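# Evenly convex neighborhoods and classes of monotone sets

Claude

*Autonomous unpublished manuscript*

Simons proved that a maximally monotone set of type (NI) is of type (ED), so that it is dense in its Gossez extension when the bidual carries the topology $\mathcal T_{CLB}$. We replace $\mathcal T_{CLB}$ by a topology that is strictly finer on every nonreflexive space, and we show that this is the best possible result for convex neighborhoods. We also weaken the hypothesis to a local test, and we prove that every nonreflexive Banach space carries a maximally monotone set outside these classes.

## 1. Introduction

The main result of Simons [17, Theorems 9.5 and 9.7] is that type (ED), dense type, type (D), type (WD), type (NI) and strong representability describe one class of maximally monotone subsets of $E\times E^*$, where $E$ is a Banach space. Its essential step is the implication (NI) $\Rightarrow$ (ED). We weaken the hypothesis of this implication, give its conclusion an optimal form, and determine the spaces on which it covers all maximally monotone sets.

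Section 2 deals with the hypothesis, in the setting of Banach SSD spaces. Theorem 2.4 shows that a closed $q$-positive set is $p$-dense as soon as its dilations about its own points reduce $p$ by a fixed factor $\theta<1$. Thus $p$-density is a local property, and it follows from the $p$-density of the contingent cones (Corollary 2.5).

Section 3 does not involve monotonicity. We attach to each open convex set $U\subset E$ a set $U^e\subset E^{**}$, and show that these sets form a base for a topology $\mathcal T_{EV}$. This topology makes $f^{**}$ continuous for *every* continuous convex $f\colon E\to\mathbb R$, whereas $\mathcal T_{CLB}$ is defined by those $f$ that are Lipschitz on bounded sets. It is strictly finer than $\mathcal T_{CLB}$ whenever $E$ is not reflexive (Theorem 3.4).

Section 4 contains the central result, Theorem 4.4: *if $A$ is of type (NI), $(y^*,y^{**})$ is in the Gossez extension of $A$ and $y^{**}\in U^e$, then there are points $(a,a^*)\in A$ with $a\in U$ and $a^*$ arbitrarily close to $y^*$ in norm.* The proof in [17] finds approximants and then moves them a small distance into $A$. That method cannot be used here, because $U$ need not contain a uniform neighborhood of any convex set that is weak$^*$ adherent to $y^{**}$. Instead, we separate the Fitzpatrick function from a concave function built from the distance to the boundary of $U$. Theorem 4.5 shows that $U^e$ cannot be enlarged by a single point.

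In Section 5 we review earlier work and state the improved equivalence, Theorem 5.1. We then apply it to differentiable monotone maps. Finally, Theorem 5.4 shows that $E$ is reflexive if, and only if, all its maximally monotone sets are of type (D). This answers a question recorded by Borwein and Yao [5].

Apart from classical theorems of functional analysis, the main results use only the known equivalence stated as Fact 4.1. All Banach spaces are real and nonzero.

## 2. A local test for $p$-density

**Definition 2.1** ([17]). A *Banach SSD space* is a Banach space $B$ with a symmetric bilinear form such that $|\lfloor b,c\rfloor|\le\|b\|\|c\|$. We put
$$q(b):=\tfrac12\lfloor b,b\rfloor,\qquad p(b):=\tfrac12\|b\|^2+q(b).$$
The function $p$ is continuous and nonnegative, and $p(tb)=t^2p(b)$ for $t\in\mathbb R$. A nonempty set $A\subset B$ is *$q$-positive* if $q(a-a')\ge0$ for all $a,a'\in A$. It is *$p$-dense* if $\inf p(A-c)=0$ for all $c\in B$.

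**Definition 2.2.** Let $A\subset B$ and $0\le\theta<1$. We say that $A$ *passes the $\theta$-test* if, for all $a\in A$ and $b\in B$,
$$\inf\Big\{p\Big(\frac{a'-a}{t}-b\Big):\ a'\in A,\ 0<t\le1\Big\}\le\theta\,p(b).\tag{1}$$

The choice $a'=a$ always gives the value $p(b)$. So (1) asks only for a uniform gain over the trivial choice, and the gain may occur at an arbitrarily small scale.

**Lemma 2.3.** *Let $B$ be a Banach SSD space, $b,u\in B$ and $q(u)\ge0$.*

(a) *If $0\le t\le1$ then $p(tu-b)\le t\,p(u-b)+(1-t)p(b)$.*

(b) *If $p(u-b)\le p(b)$ then $\|u\|\le4\|b\|$.*

**Proof.** We have $q(tu-b)=t\,q(u-b)+(1-t)q(b)-t(1-t)q(u)$, and (a) follows from the convexity of $\frac12\|\cdot\|^2$. For (b), observe that
$$p(u-b)\ge\tfrac12(\|u\|-\|b\|)^2-\|u\|\|b\|+q(b)=p(b)+\tfrac12\|u\|^2-2\|u\|\|b\|.\qquad\square$$

The next proof uses Ekeland's principle [7] in the way that is standard for nonlinear open mapping theorems (see [1]). Lemma 2.3 makes up for the lack of convexity and coercivity of $p$.

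**Theorem 2.4.** *A closed $q$-positive subset $A$ of a Banach SSD space is $p$-dense if, and only if, it passes the $\theta$-test for some $\theta<1$.*

**Proof.** If $A$ is $p$-dense then (1) holds with $\theta=0$, using $t=1$.

Conversely, suppose that (1) holds. Fix $c\in B$, put $F(a):=p(a-c)$ for $a\in A$, and suppose that $m:=\inf_AF>0$. Fix $a_0\in A$, put $R:=5\|c-a_0\|$, and choose $\kappa\in\,]\theta,1[$ and $\varepsilon>0$ with $4\varepsilon R<(1-\kappa)m$. Since $A$ is complete, Ekeland's principle gives $a\in A$ such that $F(a)\le F(a_0)$ and
$$F(a')\ge F(a)-\varepsilon\|a'-a\|\qquad(a'\in A).\tag{2}$$
Lemma 2.3(b), applied to the vectors $a-a_0$ and $c-a_0$, gives $\|a-a_0\|\le4\|c-a_0\|$. So $b:=c-a$ satisfies $\|b\|\le R$ and $p(b)=F(a)\ge m$.

By (1), there exist $a'\in A$ and $t\in\,]0,1]$ such that $u:=(a'-a)/t$ satisfies $p(u-b)\le\kappa p(b)$. Since $q(u)\ge0$, Lemma 2.3(b) gives $\|a'-a\|\le4Rt$. Lemma 2.3(a) now gives
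$$F(a')=p(tu-b)\le F(a)-t(1-\kappa)m<F(a)-\varepsilon\|a'-a\|,$$
contrary to (2). Hence $m=0$. $\square$

We call $A$ *locally $p$-dense* if each $a\in A$ has a neighborhood $V$ for which there is a $p$-dense $q$-positive set $C$ with $a\in C\cap V\subset A$. The *contingent cone* of $A$ at $a$ is the set of norm limits of sequences $(a_n-a)/t_n$ with $a_n\in A$ and $t_n\downarrow0$.

**Corollary 2.5.** *A closed $q$-positive set $A$ is $p$-dense in each of the following cases:*

(a) *$A$ is locally $p$-dense;*

(b) *the contingent cone of $A$ at each of its points is $p$-dense.*

**Proof.** (a) We verify (1) with $\theta=\frac12$, and we may suppose that $p(b)>0$. Take $V$ and $C$ for the point $a$. For $0<t\le1$, choose $c_t\in C$ with $p(c_t-a-tb)\le\frac12t^2p(b)$. Then $u:=(c_t-a)/t$ satisfies $q(u)\ge0$ and $p(u-b)\le\frac12p(b)$. By Lemma 2.3(b), $\|c_t-a\|\le4t\|b\|$, so $c_t\in A$ for small $t$.

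(b) The continuity of $p$ gives (1) with $\theta=0$. $\square$

## 3. The topology $\mathcal T_{EV}(E^{**})$

Let $E$ be a Banach space, and write $\widehat x$ for the canonical image of $x\in E$ in $E^{**}$. For a continuous convex $f\colon E\to\mathbb R$, the biconjugate $f^{**}\colon E^{**}\to\,]-\infty,\infty]$ is weak$^*$ lower semicontinuous, and $f^{**}(\widehat x)=f(x)$. The topology $\mathcal T_{CLB}$ is generated by the functions $h^{**}$, where $h\colon E\to\mathbb R$ is convex and Lipschitz on bounded sets [17, Section 7].

**Definition 3.1.** For a norm-open convex set $U\subset E$, put
$$U^e:=\big\{x^{**}\in E^{**}:\ \langle x^*,x^{**}\rangle\in x^*(U)\ \text{ for all }x^*\in E^*\big\}.$$

This is the intersection of the weak$^*$ open half-spaces that contain $\widehat U$. In Fenchel's terminology [8], it is the weak$^*$ *evenly convex* hull of $\widehat U$. Note that $E^e=E^{**}$ and $\emptyset^e=\emptyset$.

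**Lemma 3.2.** *Let $U,V\subset E$ be open and convex.*

(a) *$\widehat x\in U^e$ if, and only if, $x\in U$. Further, $U^e$ lies in the weak$^*$ closure of $\widehat U$.*

(b) *$(U\cap V)^e=U^e\cap V^e$.*

(c) *If $f\colon E\to\mathbb R$ is continuous and convex and $s\in\mathbb R$, then $\{f^{**}<s\}\subset\{f<s\}^e\subset\{f^{**}\le s\}$.*

**Proof.** (a) Both statements follow from the separation theorem.

(b) The inclusion $\subset$ is clear. Let $x^{**}\in U^e\cap V^e$ and $x^*\in E^*$, put $r:=\langle x^*,x^{**}\rangle$, and suppose that $r\notin x^*(U\cap V)$. Define $T\colon E\times E\to E\times\mathbb R$ by $T(u,v):=(u-v,\langle u,x^*\rangle)$. Its range is $E\times\mathbb R$ if $x^*\ne0$ and $E\times\{0\}$ if $x^*=0$. In both cases the range contains $(0,r)$.

The set $T(U\times V)$ is convex, is open in the range of $T$, and does not contain $(0,r)$. So there exist $y^*\in E^*$ and $\lambda\in\mathbb R$ such that
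$$\langle u,y^*+\lambda x^*\rangle-\langle v,y^*\rangle<\lambda r\qquad(u\in U,\ v\in V).$$
However, we can choose $u\in U$ with $\langle u,y^*+\lambda x^*\rangle=\langle y^*+\lambda x^*,x^{**}\rangle$, and $v\in V$ with $\langle v,y^*\rangle=\langle y^*,x^{**}\rangle$. The left side is then $\lambda r$, a contradiction.

(c) The second inclusion follows from (a) and the weak$^*$ lower semicontinuity of $f^{**}$. For the first, let $x^{**}\notin\{f<s\}^e$. Then there is $x^*$ such that, with $r:=\langle x^*,x^{**}\rangle$, we have $f\ge s$ on the nonempty set $H:=\{x:\langle x,x^*\rangle=r\}$.

Separate $H\times\{s\}$ from the open convex set $\{(x,t):f(x)<t\}$. The separating hyperplane is not vertical, because $f$ is finite everywhere. This gives a continuous affine function $\ell\le f$ with $\ell\ge s$ on $H$. Since $\ell$ is bounded below on $H$, it has the form $\lambda x^*+\kappa$ with $\lambda,\kappa\in\mathbb R$. Therefore $f^{**}(x^{**})\ge\lambda r+\kappa\ge s$. $\square$

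**Definition 3.3.** By Lemma 3.2(b), the sets $U^e$ form a base for a topology on $E^{**}$. We denote it by $\mathcal T_{EV}$.

**Theorem 3.4.** (a) *$\mathcal T_{EV}$ induces the norm topology on $\widehat E$, and $\widehat E$ is $\mathcal T_{EV}$-dense in $E^{**}$.*

(b) *For every continuous convex $f\colon E\to\mathbb R$, the function $f^{**}\colon E^{**}\to\,]-\infty,\infty]$ is $\mathcal T_{EV}$-continuous. In particular, $\mathcal T_{CLB}\subset\mathcal T_{EV}$.*

(c) *If $E$ is not reflexive, there is a net in $\widehat E$ that converges in $\mathcal T_{CLB}$ to a point $x^{**}$ and avoids a $\mathcal T_{EV}$-neighborhood of $x^{**}$.*

**Proof.** (a) This follows from Lemma 3.2(a), since $U^e\neq\emptyset$ forces $U\ne\emptyset$.

(b) Lemma 3.2(c) shows that $f^{**}$ is $\mathcal T_{EV}$-upper semicontinuous. Applying this to $f=\pm x^*$, we see that $\mathcal T_{EV}$ contains the weak$^*$ topology. Hence every $f^{**}$ is also $\mathcal T_{EV}$-lower semicontinuous.

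(c) Since $E^*$ is not reflexive, James's theorem [16, Section 1.13] gives $x^{**}$ of norm $1$ that does not attain its norm on the closed unit ball of $E^*$. Let $U$ be the open unit ball of $E$. For $x^*\ne0$ we have $x^*(U)=\,]-\|x^*\|,\|x^*\|[$, and so $x^{**}\in U^e$.

By (a) and (b), there is a net with $\widehat{x_\gamma}\to x^{**}$ in $\mathcal T_{CLB}$. In particular $\|x_\gamma\|\to1$. Passing to a tail, put $y_\gamma:=x_\gamma/\|x_\gamma\|$. Then $\|y_\gamma-x_\gamma\|\to0$, so $h(y_\gamma)\to h^{**}(x^{**})$ for every convex $h$ that is Lipschitz on bounded sets. Thus $\widehat{y_\gamma}\to x^{**}$ in $\mathcal T_{CLB}$, but $\widehat{y_\gamma}\notin U^e$. $\square$

## 4. Approximating the Gossez extension

From now on $B:=E\times E^*$, with
$$\|(x,x^*)\|^2:=\|x\|^2+\|x^*\|^2,\qquad\lfloor(x,x^*),(y,y^*)\rfloor:=\langle x,y^*\rangle+\langle y,x^*\rangle.$$
Thus $q(x,x^*)=\langle x,x^*\rangle$, and the $q$-positive sets are the nonempty monotone sets. In this setting $p$-dense sets are also called *quasidense* [18].

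We identify $B^*$ with $E^*\times E^{**}$ and put $\iota(x,x^*):=(x^*,\widehat x)$. For $z=(y^*,y^{**})$ and $w=(u^*,u^{**})$ in $B^*$, we put
$$\tilde q(z):=\langle y^*,y^{**}\rangle,\qquad\lceil z,w\rceil:=\langle u^*,y^{**}\rangle+\langle y^*,u^{**}\rangle.$$
Then
$$\tilde q(\iota(b)-z)=q(b)-\langle b,z\rangle+\tilde q(z)\qquad(b\in B,\ z\in B^*).\tag{3}$$

For a nonempty monotone set $A$, define
$$\Theta_A(z):=\sup_{a\in A}\big[\langle a,z\rangle-q(a)\big]=\tilde q(z)-\inf\tilde q(\iota(A)-z).$$
The *Fitzpatrick function* $\Phi_A:=\Theta_A\circ\iota$ is convex and satisfies $\Phi_A(b)-q(b)=-\inf q(A-b)$. So $\Phi_A=q$ on $A$, and $\Phi_A\ge q$ on $B$ if $A$ is maximally monotone. The *Gossez extension* of $A$ is
$$A^{\mathcal G}:=\{z\in B^*:\Theta_A(z)\le\tilde q(z)\}.$$
We say that $A$ is *of type (NI)* if it is maximally monotone and $\Theta_A\ge\tilde q$ on $B^*$.

**Fact 4.1.** *A subset of $B$ is of type (NI) if, and only if, it is closed, monotone and $p$-dense.*

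The forward implication is in Zagrodny [21, Corollary 3.4]. It also follows by applying [17, Theorems 6.12(a) and 5.6(b)] to $\Phi_A$. Both directions are proved in [18].

The next two lemmas are variants of known results. Lemma 4.2 is a weak form of the Brøndsted–Rockafellar property proved in [14]. Lemma 4.3 uses the differentiation argument of [17, Lemma 2.12(a)].

**Lemma 4.2.** *Let $A$ be of type (NI), $\alpha,\beta>0$ and $(\Phi_A-q)(x,x^*)<\frac12\alpha\beta$. Then there exists $(a,a^*)\in A$ with $\|a-x\|<\alpha$ and $\|a^*-x^*\|<\beta$.*

**Proof.** Put $\lambda:=\sqrt{\beta/\alpha}$ and $T(y,y^*):=(\lambda y,y^*/\lambda)$. Then $q\circ T=q$, and $T(A)$ is of type (NI). By Fact 4.1, there exists $(a,a^*)\in A$ with
$$p\big(T(a-x,a^*-x^*)\big)<\tfrac12\alpha\beta-(\Phi_A-q)(x,x^*).$$
Since $q(a-x,a^*-x^*)\ge-(\Phi_A-q)(x,x^*)$, we obtain $\lambda^2\|a-x\|^2+\lambda^{-2}\|a^*-x^*\|^2<\alpha\beta$. This gives both estimates. $\square$

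**Lemma 4.3.** *Let $A$ be of type (NI) and $z\in A^{\mathcal G}$. Suppose that $w\in B^*$, $\mu\ge0$, $r\in\mathbb R$ and $\langle a,w\rangle-\mu q(a)\le r$ for all $a\in A$. Then $\lceil z,w\rceil-\mu\tilde q(z)\le r$.*

**Proof.** For $\lambda>0$, put $z_\lambda:=(z+\lambda w)/(1+\lambda\mu)$. Then
$$(1+\lambda\mu)\tilde q(z_\lambda)\le(1+\lambda\mu)\Theta_A(z_\lambda)\le\Theta_A(z)+\lambda r\le\tilde q(z)+\lambda r.$$
Multiplying by $1+\lambda\mu$, we get
$$\tilde q(z)+\lambda\lceil z,w\rceil+\lambda^2\tilde q(w)\le(1+\lambda\mu)\big(\tilde q(z)+\lambda r\big).$$
Subtract $\tilde q(z)$, divide by $\lambda$, and let $\lambda\to0$. $\square$

**Theorem 4.4.** *Let $A$ be of type (NI) and $(y^*,y^{**})\in A^{\mathcal G}$. Let $U\subset E$ be open and convex with $y^{**}\in U^e$, and let $\varepsilon>0$. Then there exists $(a,a^*)\in A$ such that $a\in U$ and $\|a^*-y^*\|<\varepsilon$.*

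**Proof.** Replacing $A$ by $A-(0,y^*)$, we may suppose that $y^*=0$. Let $R>\|y^{**}\|$, and let $V$ be the open ball in $E$ with center $0$ and radius $R$. Then $y^{**}\in V^e$, so by Lemma 3.2(b) we may suppose that $U\subset V$.

For $x\in U$, put $d(x):=\operatorname{dist}(x,E\setminus U)$. Then $d$ is continuous and $0<d\le R$. Also $d$ is concave on $U$, because a convex combination of two balls contained in $U$ is contained in $U$.

Suppose that the conclusion fails, and put $\delta:=\varepsilon/2$. We claim that
$$\Phi_A(x,x^*)\ge k(x,x^*):=\tfrac12\delta\,d(x)-2R\|x^*\|\qquad(x\in U,\ x^*\in E^*).\tag{4}$$
To see this, note first that $q(x,x^*)\ge-R\|x^*\|$, and consider two cases.

- If $\|x^*\|\le\delta$, then $(\Phi_A-q)(x,x^*)\ge\frac12\delta\,d(x)$, which gives (4). Otherwise Lemma 4.2, with $\alpha=d(x)$ and $\beta=\delta$, would give $(a,a^*)\in A$ with $a\in U$ and $\|a^*\|<\varepsilon$.
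- If $\|x^*\|>\delta$, then $\Phi_A(x,x^*)\ge q(x,x^*)\ge R\delta-2R\|x^*\|\ge k(x,x^*)$.

The function $k$ is concave and continuous on $U\times E^*$. Hence
$$O:=\{(b,s)\in B\times\mathbb R:\ b\in U\times E^*,\ s<k(b)\}$$
is nonempty, open and convex. By (4), it does not meet the epigraph of $\Phi_A$. So there exist $w=(u^*,u^{**})\in B^*$ and $\mu,r\in\mathbb R$ such that
$$\langle b,w\rangle-\mu s\le r\ \text{ on the epigraph of }\Phi_A,\qquad\langle b,w\rangle-\mu s>r\ \text{ on }O.\tag{5}$$

Letting $s\to\infty$ in the first inequality shows that $\mu\ge0$. Since $\Phi_A=q$ on $A$, we can apply Lemma 4.3 with $z=(0,y^{**})$, and this gives $\langle u^*,y^{**}\rangle\le r$.

On the other hand, $((x,0),0)\in O$ for every $x\in U$, since $k(x,0)>0$. So (5) gives $\langle x,u^*\rangle>r$ for all $x\in U$. Thus $\langle u^*,y^{**}\rangle\notin u^*(U)$, which contradicts $y^{**}\in U^e$. $\square$

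We now show that Theorem 4.4 is optimal. Say that a topology on $E^{**}$ is *of convex type* if it has a base of sets $V$ whose traces $\{x\in E:\widehat x\in V\}$ are norm-open and convex. This includes the norm topology, the weak$^*$ topology, Gossez's topology for dense type, $\mathcal T_{CLB}$ and $\mathcal T_{EV}$. We write $\mathcal T_{\|\ \|}$ for the norm topology of $E^*$.

**Theorem 4.5.** (a) *Let $U\subset E$ be open and convex and $y^{**}\notin U^e$. Then there is a set $A$ of type (NI) such that $(0,y^{**})\in A^{\mathcal G}$ and $A\cap(U\times E^*)=\emptyset$.*

(b) *Let $\mathcal T$ be a topology of convex type. Suppose that, for every $A$ of type (NI), $A^{\mathcal G}$ lies in the $\mathcal T_{\|\ \|}\times\mathcal T$-closure of $\iota(A)$. Then every net in $\widehat E$ that converges to a point in $\mathcal T_{EV}$ converges to that point in $\mathcal T$. If $\mathcal T$ is regular, then $\mathcal T\subset\mathcal T_{EV}$.*

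**Proof.** (a) Choose $x^*$ with $r:=\langle x^*,y^{**}\rangle\notin x^*(U)$. Put $H:=\{x:\langle x,x^*\rangle=r\}$ and $A:=H\times\mathbb Rx^*$. Then $A$ is nonempty and monotone, and $H\cap U=\emptyset$. For $z=(w^*,w^{**})\in B^*$, $x\in H$ and $\lambda\in\mathbb R$,
$$\tilde q\big(\iota(x,\lambda x^*)-z\big)=\lambda\big(r-\langle x^*,w^{**}\rangle\big)-\langle w^*,\widehat x-w^{**}\rangle.$$
The infimum over $x$ and $\lambda$ is $0$ if $\langle x^*,w^{**}\rangle=r$ and $w^*\in\mathbb Rx^*$. It is $-\infty$ otherwise. Taking $z\in\iota(B)$ shows that $A$ is maximally monotone. The same computation shows that $A$ is of type (NI) and that $(0,y^{**})\in A^{\mathcal G}$.

(b) Let $V$ be a basic $\mathcal T$-open set with open convex trace $U$. If some $y^{**}\in V$ were outside $U^e$, then for the set $A$ of (a), the neighborhood $E^*\times V$ of $(0,y^{**})$ would miss $\iota(A)$. Hence $V\subset U^e$. A net in $\widehat E$ that converges in $\mathcal T_{EV}$ to a point of $V$ is therefore eventually in $\widehat U\subset V$. This proves the first assertion.

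Every point of $U^e$ is the $\mathcal T_{EV}$-limit of a net in $\widehat U$, so it lies in the $\mathcal T$-closure of $V$. If $\mathcal T$ is regular and $y^{**}\in W\in\mathcal T$, choose a basic $V\ni y^{**}$ whose $\mathcal T$-closure lies in $W$. Then $y^{**}\in U^e\subset W$. $\square$

**Remark 4.6.** Theorem 4.4 treats the two coordinates separately, and it fails for general open convex subsets of $B$. Let $E=c_0$ and $y_n:=1-2^{-n}$, so that $y\in\ell_\infty=E^{**}$. Let $A$ be the graph of the subdifferential of $h(x):=\sum_{n\ge1}2^{1-n}|x_n-y_n|$. Like all subdifferentials, it is of type (NI) [10]. Also $(0,y)\in A^{\mathcal G}$, since $\langle a^*,\widehat a-y\rangle=h(a)\ge0$ on $A$.

The set $W:=\{(x,x^*):\|x^*\|<1-\sup_nx_n\}$ is open and convex. Every nonzero element of $B^*$ takes a value on $W$ greater than its value at $(y,0)\in B^{**}$, so $(y,0)\in W^e$. However, if $(a,a^*)\in A$ and $m$ is the first index with $a_m\ne y_m$, then $\|a^*\|\ge2^{1-m}\ge1-\sup_na_n$. Thus $A\cap W=\emptyset$.

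## 5. Classes of monotone sets

Dense type and type (D) go back to Gossez [10]. Marques Alves and Svaiter [15] proved that type (NI) implies type (D). Simons [17] strengthened the conclusion to *type (ED)*, which means that $A$ is maximally monotone and $A^{\mathcal G}$ lies in the $\mathcal T_{\|\ \|}\times\mathcal T_{CLB}$-closure of $\iota(A)$.

Later work added further descriptions of the same class: type (FP), by Bauschke, Borwein, Wang and Yao [3]; quasidensity, for which see [18]; and a condition on the Haraux function, by Yang [19]. As far as we know, none of this work goes beyond $\mathcal T_{CLB}$ or gives a test that is local on the graph. The nearest local results concern maximality in Hilbert spaces. They are due to Khanh, Khoa, Martínez-Legaz and Mordukhovich [13, Section 6], and to Garrido [9], who uses graphical derivatives.

The new conditions in the following theorem are (a), (b) and (d). None of them assumes maximality.

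**Theorem 5.1.** *Let $E$ be a Banach space and $A$ be a nonempty closed monotone subset of $E\times E^*$. The following conditions are equivalent.*

(a) *$A$ passes the $\theta$-test for some $\theta<1$.*

(b) *$A$ is locally $p$-dense.*

(c) *$A$ is of type (NI).*

(d) *$A^{\mathcal G}$ lies in the $\mathcal T_{\|\ \|}\times\mathcal T_{EV}$-closure of $\iota(A)$.*

(e) *$A$ is of type (ED).*

*If $E$ is not reflexive, the topology in* (d) *is strictly finer than the one in* (e). *In all cases it is optimal in the sense of Theorem 4.5(b).*

**Proof.** By Theorem 2.4 and Corollary 2.5(a), each of (a) and (b) is equivalent to $p$-density. By Fact 4.1, so is (c). Theorem 4.4 gives (c) $\Rightarrow$ (d).

Suppose that (d) holds. If $b\in B$ is monotonically related to $A$ then $\iota(b)\in A^{\mathcal G}$. By Theorem 3.4(a), $b$ is in the norm closure of $A$, so $b\in A$. Thus $A$ is maximally monotone, and (e) follows from Theorem 3.4(b).

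Suppose that (e) holds, and let $z=(y^*,y^{**})\in B^*$. If $z\notin A^{\mathcal G}$ then $\Theta_A(z)>\tilde q(z)$. If $z\in A^{\mathcal G}$, there is a net $(a_\gamma,a_\gamma^*)$ in $A$ with $a_\gamma^*\to y^*$ in norm and $\widehat{a_\gamma}\to y^{**}$ in $\mathcal T_{CLB}$. The net $\widehat{a_\gamma}$ is eventually bounded and weak$^*$ convergent, so $\langle a_\gamma^*-y^*,\widehat{a_\gamma}-y^{**}\rangle\to0$. Hence $\Theta_A(z)\ge\tilde q(z)$, which gives (c).

The last two statements are Theorems 3.4(c) and 4.5(b). $\square$

**Corollary 5.2.** *Let $A$ be of type (NI) and $(y^*,y^{**})\in A^{\mathcal G}$. There is a net $(a_\gamma,a_\gamma^*)$ in $A$ such that $\|a_\gamma^*-y^*\|\to0$ and*
$$f(a_\gamma)\to f^{**}(y^{**})\quad\text{for every continuous convex }f\colon E\to\mathbb R.$$
*If $y^{**}$ does not attain its norm, then also $\|a_\gamma\|<\|y^{**}\|$ eventually.*

**Proof.** Use Theorems 5.1(d) and 3.4(b). For the last assertion, let $U$ be the open ball with center $0$ and radius $\|y^{**}\|$. Then $y^{**}\in U^e$, as in the proof of Theorem 3.4(c). $\square$

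The local test also reduces questions about nonlinear maps to the linear theory of Bauschke and Borwein [2].

**Corollary 5.3.** *Let $S\colon E\to E^*$ be monotone and Gâteaux differentiable, with bounded linear derivatives $S'(x)$ and with the difference quotients converging in norm. If the graph of every $S'(x)$ is of type (NI), then the graph of $S$ satisfies all the conditions of Theorem 5.1. The hypothesis on $S'(x)$ holds when $S'(x)$ is weakly compact, and so it always holds when $E$ is $c_0$ or a $C(K)$ space.*

**Proof.** A monotone map defined on $E$ and continuous along lines is maximally monotone, so its graph is closed. This applies to $S$ and to each $S'(x)$. The contingent cone of the graph of $S$ at $(x,Sx)$ contains the graph of $S'(x)$, which is $p$-dense by Fact 4.1. Corollary 2.5(b), Fact 4.1 and Theorem 5.1 give the first assertion.

For the second, we recall the linear argument. Let $L:=S'(x)$ be weakly compact and $(y^*,y^{**})\in B^*$. Then $L^{**}y^{**}\in E^*$. The theorems of Goldstine and Mazur give a bounded net $x_\gamma$ with $\widehat{x_\gamma}\to y^{**}$ weak$^*$ and $Lx_\gamma\to L^{**}y^{**}$ in norm. Thus $\langle Lx_\gamma-y^*,\widehat{x_\gamma}-y^{**}\rangle\to0$, and the graph of $L$ is of type (NI).

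Finally, every bounded linear operator from $C(K)$ to $C(K)^*$ is weakly compact [12], and $c_0$ is isomorphic to a $C(K)$ space. $\square$

It remains to decide when Theorem 5.1 covers every maximally monotone set. Sets not of type (D) were found on $\ell_1$ by Gossez [11] and on $c_0$ by Bueno and Svaiter [6]. Bauschke, Borwein, Wang and Yao [4] found them on every space containing $c_0$, $\ell_1$, the James space or its dual. Yang's counterexamples to the sum conjecture [20] also reach spaces that have $c_0$ as a quotient. Whether some nonreflexive space has no such set is asked in [5], and we know of no earlier answer.

We use Gossez's skew kernel $\operatorname{sgn}(n-m)$, carried by a James sequence. The new point is that no maximal extension has to be computed, because the sequence itself obstructs all of them.

**Theorem 5.4.** *For a Banach space $E$, the following conditions are equivalent.*

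(a) *$E$ is reflexive.*

(b) *Every maximally monotone subset of $E\times E^*$ is of type (NI), or equivalently of type (D).*

(c) *Every maximally monotone linear subspace of $E\times E^*$ is of type (NI).*

(d) *Every bounded countable monotone subset of $E\times E^*$ is contained in a set of type (NI).*

**Proof.** If $E$ is reflexive then $\iota$ is surjective, and (b) follows from $\Theta_A\circ\iota=\Phi_A\ge q$. Clearly (b) implies (c), and it implies (d) by Zorn's lemma.

Now suppose that $E$ is not reflexive. By James's sequential criterion [16, Section 1.13], there are bounded sequences $(x_m)$ in $E$ and $(e_n^*)$ in $E^*$ such that $\langle x_m,e_n^*\rangle=1$ for $n\le m$ and $\langle x_m,e_n^*\rangle=0$ for $n>m$. Put
$$x_n^*:=e_1^*-e_n^*-e_{n+1}^*,\qquad b_n:=(x_n,x_n^*).$$
Then $\langle x_m,x_n^*\rangle=\operatorname{sgn}(n-m)$, and so $\lfloor b_m,b_n\rfloor=0$ for all $m$ and $n$. Thus $q$ vanishes on the linear span $M$ of the $b_n$, and $M$ is monotone.

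Let $z=(y^*,y^{**})$ be a weak$^*$ cluster point in $B^*$ of the bounded sequence $\iota(b_n)=(x_n^*,\widehat{x_n})$. For each $m$,
$$\langle x_m,y^*\rangle=\lim_n\operatorname{sgn}(n-m)=1.$$
Since $y^{**}$ is a weak$^*$ cluster point of $(\widehat{x_m})$, it follows that $\tilde q(z)=\langle y^*,y^{**}\rangle=1$.

Let $A$ be any monotone set that contains all the $b_n$. For $a\in A$ and every $n$,
$$0\le q(a-b_n)=q(a)-\langle a,\iota(b_n)\rangle.$$
Passing to the cluster point gives $\langle a,z\rangle\le q(a)$. Therefore $\Theta_A(z)\le0<1=\tilde q(z)$, and $A$ is not of type (NI). So (d) fails.

Finally, let $L$ be maximal among the monotone linear subspaces that contain $M$. If $b$ is monotonically related to $L$, then $q(l+tb)=t^2q(b+l/t)\ge0$ for all $l\in L$ and $t\ne0$. Hence $L+\mathbb Rb$ is monotone, and $b\in L$. Thus $L$ is maximally monotone, and it is not of type (NI) by the previous paragraph. So (c) fails. $\square$

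**Problem 5.5.** The proof of Theorem 2.4 needs the same $\theta$ at all points of $A$. Does Theorem 5.1 remain true if $\theta<1$ in (1) is allowed to depend on $a$?
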